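\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\fcov}{\text{\rm f-cov}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
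\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Rational points and the finite descent obstruction on Shimura curves over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On Shimura curves of large discriminant or large squarefree level without elliptic points, we prove that finite descent is the only obstruction to the Hasse principle over every quadratic field.
\end{abstract}

\section{Introduction}

Stoll \cite{Stoll} conjectured that, whenever a smooth projective curve over a number field has no rational point, this can be shown by descent along a finite \'etale covering, and even along an abelian one. By Harari--Stix \cite{HS}, the first assertion is equivalent to a weak form of Grothendieck's section conjecture: if the fundamental exact sequence of the curve has a section which comes from a point at every place, then the curve has a rational point.

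Shimura curves over imaginary quadratic fields are a classical test case. They have no real points \cite{Shimura}, so these are the smallest fields over which the question arises. Jordan \cite{Jordan} found counterexamples to the Hasse principle among them, and Skorobogatov \cite{Sko} explained these by descent. Further families were treated by Rotger--de Vera-Piquero \cite{RdVP} and Arai \cite{Arai}. These papers give sufficient conditions for an obstruction to exist. They leave open whether there is an obstruction every time there is no point.

Two general methods are known for this converse, and neither applies directly. Stoll \cite[Theorem 8.6]{Stoll} needs a quotient of the Jacobian with finite Mordell--Weil and Tate--Shafarevich groups over the base field $K$. But if the primes dividing the discriminant $D$ are inert in $K$, every newform contributing to the Shimura curve $X^D$ has root number $-1$ over $K$, so no such quotient is expected. Helm--Voloch \cite{HV} obtain points from Galois representations by modularity; see also \cite{PVZ,BG}. Over an imaginary quadratic field this would require attaching abelian varieties to Bianchi modular forms, which is an open problem.

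In this paper we prove the converse for curves without elliptic points, once the discriminant or the level exceeds a bound which does not depend on the field.

\begin{theorem}[Theorem \ref{main}]
There is an absolute constant $M_0$ with the following property. Let $D>1$ be the discriminant of an indefinite quaternion algebra over $\Q$, and let $N$ be such that $DN$ is squarefree and larger than $M_0$. Let $X_U$ be a geometrically connected Shimura curve without elliptic points whose level is contained in that of $X_0^D(N)$. Then the following hold for every quadratic field $K$.
\begin{enumerate}
\item $X_U(K)=\varnothing$ if and only if $X_U(\A_K)^{\fcov}=\varnothing$.
\item Every Selmer section of $X_U$ over $K$ comes from a $K$-rational point, unless $X_U(K)$ contains a non-CM point whose abelian surface is geometrically isogenous to its complex conjugate.
\end{enumerate}
\end{theorem}

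The theorem applies to $X^D$ itself for a set of discriminants of density one. We do not prove that abelian coverings suffice in (1), and we do not remove the exception in (2).

The proof moves the problem from $K$ to $\Q$. We use the winding quotient over $\Q$ to show that the local points of a non-geometric section are carried to their Galois conjugates by the Atkin--Lehner involution. Taking traces in a quotient of rank zero is an idea of Kamienny \cite{Kamienny} and Merel \cite{Merel}. The symmetry makes the Galois representation of the section behave like that of a $\Q$-curve. We extend it to $G_\Q$ as in Ribet \cite{RibetQ}, and then apply modularity over $\Q$ as in \cite{HV}.

\textit{Notation.}
$B$ is an indefinite division quaternion algebra over $\Q$ of discriminant $D$, with reduced norm $\Nrd$ and reduced trace $\Trd$. We fix a maximal order $O$ and an Eichler order $O_N\subseteq O$ of level $N$. The integer $M=DN$ is always squarefree. A QM-surface is an abelian surface with an action of $O$. In characteristic zero it has CM if $\End_O A\ne\Z$ over the algebraic closure; then $\End_O^0A$ is imaginary quadratic. We write $G_k$ for the absolute Galois group of $k$, $\chi$ for the cyclotomic character, and $\hat TA=\prod_pT_pA$.

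Let $X$ be a smooth projective geometrically connected variety over a number field $k$. A section $s$ of $\pi_1(X)\to G_k$ is \emph{geometric} if it is induced by a point of $X(k)$, up to conjugation by $\pi_1(X_{\bar k})$. It is \emph{Selmer} if for each place $v$ its restriction to $G_{k_v}$ is induced by some $x_v\in X(k_v)$. We call $x=(x_v)$, with $v$ running over the finite places, its local points. The set $X(\A_k)^{\fcov}$ consists of the adelic points which lift to a twist of each torsor over $X$ under a finite $k$-group. It is nonempty if and only if there is a Selmer section \cite[Theorem 2.1]{HS}. For an abelian variety $A$, the classes of Selmer sections form the group $\widehat{\Sel}(k,A)\subseteq H^1(k,\hat TA)$.

\section{The winding quotients of Shimura curves}

Let $\Lambda$ be $\hat O$ viewed as a left module, and identify $\Aut_{\hat O}\Lambda$ with $\hat O^*$ by $g\mapsto(b\mapsto b\bar g)$. For an open subgroup $U\subseteq\hat O^*$, let $X_U$ be the coarse moduli space over $\Q$ of pairs $(A,\alpha U)$, where $A$ is a QM-surface and $\alpha\colon\Lambda\to\hat TA$ is an $\hat O$-isomorphism. It is a smooth projective curve, and is geometrically connected if and only if $\Nrd U=\hat\Z^*$.

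In this section $X=X_0^D(N)$ is the curve of level $\hat O_N^*$, which may have elliptic points. It classifies pairs $(A,C)$ with $C\subseteq A[N]$ an $O$-submodule of order $N^2$. We have $X(\C)=\Gamma\backslash\HH$, where $\Gamma$ is the group of elements of norm one in $O_N$. The Atkin--Lehner involutions $w_m$, $m\mid M$, are defined over $\Q$. The involution $w=w_M$ replaces $A$ by $A/(A[\mathfrak d]+C)$ and $C$ by the image of $A[N]$, where $\mathfrak d$ is the two-sided ideal with $\mathfrak d^2=DO$. The genus formula and Abramovich's bound \cite[Theorem 1.1]{Abr} give, for the genus $g$ and the complex gonality,
\begin{equation}\label{gon}
M^{1-\epsilon}\ll g\ll M^{1+\epsilon},\qquad \operatorname{gon}X\ge\tfrac{21}{200}(g-1).
\end{equation}

The Jacobian $J$ of $X$ is isogenous over $\Q$ to the $D$-new part of $J_0(M)$ \cite{RibetJL}. A newform $f$ of weight two on $\Gamma_0(M)$ corresponds to a differential $\omega_f$ on $X_\C$. The involution $w_m$ acts on $\omega_f$ by $\pm a_m(f)$, with a sign independent of $f$, and $w$ acts by minus the root number of $f$ (see \cite[\S1]{BD}).

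Let $\mathcal F$ be the set of these newforms with $L(f,1)\neq0$. It is Galois stable. Let $J_e$ be the corresponding quotient of $J$, of dimension $\#\mathcal F$. By Kolyvagin--Logachev \cite{KL}, its Mordell--Weil and Tate--Shafarevich groups over $\Q$ are finite. Hence
\begin{equation}\label{KLeq}
\widehat{\Sel}(\Q,J_e)=J_e(\Q).
\end{equation}
Let $\Phi\colon X\to J_e$ send $x$ to the image of $(2g-2)[x]-K_X$. The pullbacks of the invariant differentials under $\Phi$ form the span of the $\omega_f$, $f\in\mathcal F$, on which $w$ acts by $-1$.

We begin with a standard first moment calculation.

\begin{lemma}\label{moment}
If $M$ is sufficiently large, then $\#\mathcal F\ge M^{2/3}$, and for each $m\mid M$ with $m\ne1,M$ the involution $w_m$ has both eigenvalues on the span of the $\omega_f$, $f\in\mathcal F$.
\end{lemma}

\begin{proof}
Put $\lambda_f(n)=a_n(f)/\sqrt n$. By \cite[Corollary 2.10]{ILS} there are positive weights $h_f$, essentially $1/L(1,\operatorname{Sym}^2f)$, such that
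\begin{equation}\label{pet}
\sum_fh_f\lambda_f(n)=\frac{\varphi(M)}{12}\delta_{n,1}+O\bigl(n^{1/4}(n,M)^{-1/2}(nM)^\epsilon\bigr)
\end{equation}
whenever $(n,M^2)\mid M$. Here $f$ runs over all newforms of level $M$. Moreover $h_f\ll M^\epsilon$ by \cite{HL}.

Let $L^*(f)=L(f,1)\prod_{p\mid M}(1-a_p(f)/p)$. This is the value at $z=1/2$ of $\sum_{(n,M)=1}\lambda_f(n)n^{-z}$, and it is nonzero exactly for $f\in\mathcal F$. Put $Y=M^{9/8}$. Mellin inversion, a shift to the line $\operatorname{Re}z=0$ and the convexity bound give
\[
L^*(f)=\sum_{(n,M)=1}\frac{\lambda_f(n)}{\sqrt n}e^{-n/Y}+O(Y^{-1/2}M^{1/2+\epsilon}).
\]
For $m\mid M$ with $m\le\sqrt M$, we apply \eqref{pet} to the integers $mn$ and obtain
\[
\sum_{f\in\mathcal F}h_fa_m(f)L^*(f)=\frac{\varphi(M)}{12}\delta_{m,1}+O\bigl(m^{1/4}Y^{3/4}M^\epsilon+M^{15/16+\epsilon}\bigr).
\]
The error is $O(M^{31/32+\epsilon})$. Taking $m=1$ and using $L^*(f)\ll M^{1/4+\epsilon}$, we get $\#\mathcal F\gg M^{3/4-\epsilon}$. Comparing $m>1$ with $m=1$, we see that $a_m(f)=\pm1$ is not constant on $\mathcal F$. This proves the second assertion for $m\le\sqrt M$. The remaining case follows because $w_m=-w_{M/m}$ on the space in question.
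\end{proof}

The first step of the next proof, which uses the gonality to pass from endomorphisms to correspondences, follows Kenku--Momose \cite{KM}.

\begin{proposition}\label{birational}
If $M$ is sufficiently large, then for every isogeny $J_e\to J'$ over $\Q$ the composite $X\to J'$ is birational onto its image.
\end{proposition}

\begin{proof}
Let $X'$ be the normalization of the image, and let $\pi\colon X\to X'$ have degree $\delta$. The genus of $X'$ is at least $\dim J'=\#\mathcal F$. Hence $\delta\ll M^{1/3+\epsilon}$ by the Riemann--Hurwitz formula. Choose a prime $\ell\nmid M$ with $\ell\ll\log M$, and consider the correspondences $T=T_\ell$ and $R=\pi^*\pi_*$ on $X$.

First we show that they commute. They commute on $J$: indeed $R$ is defined over $\Q$, and modulo $\ell$ the endomorphism $T$ is the sum of Frobenius and Verschiebung. So for $x,x'\in X(\C)$ the effective divisors $TR(x)+RT(x')$ and $RT(x)+TR(x')$ are linearly equivalent. Their degree $2\delta(\ell+1)$ is less than $\operatorname{gon}X$ by \eqref{gon}, so they are equal. Taking $x'$ general, we find $TR(x)=RT(x)$ for all $x$.

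Next let $\mu$ be the hyperbolic area on $X(\C)$, and let $T,R$ act on functions by summing over these divisors. The operator $T$ is symmetric with respect to $\mu$. The measure $\nu=\pi^*\pi_*\mu$ is given by $\int h\,d\nu=\int Rh\,d\mu$, and has the form $\psi\mu$ with $\psi\ge0$ integrable. Since $T$ and $R$ commute, $T\psi=(\ell+1)\psi$ almost everywhere. For $t>0$ the function $h=\min(\psi,t)$ satisfies $Th\le(\ell+1)h$. The two sides have the same integral, so equality holds, and
\[
\int\sum_{x'\in T(x)}(h(x)-h(x'))^2\,d\mu(x)=0.
\]
Thus, as a function on $\HH$, $h$ is invariant under $\Gamma$ and under the elements of $O_N$ of norm $\ell$. These generate a subgroup of $\PSL_2(\R)$ which contains a lattice with infinite index, and is therefore dense. So $h$ is constant. Hence $\psi$ is constant, and outside a finite set $\mu$ is the pullback of an area form on $X'$.

Let $\tilde\pi\colon\HH\to X'(\C)$ be the map induced by $\pi$. We have shown that a local biholomorphism preserving $\tilde\pi$ preserves area, so that it is the restriction of an element of $\PSL_2(\R)$. Therefore the group $\Gamma'=\{\gamma\in\PSL_2(\R):\tilde\pi\gamma=\tilde\pi\}$ is transitive on the general fibre of $\tilde\pi$. It is a proper closed subgroup containing $\Gamma/\pm1$, so it is discrete and contains $\Gamma/\pm1$ with index $\delta$. In particular it commensurates $\Gamma$, and its elements come from $B^*$. It fixes $\omega_f$ for all $f\in\mathcal F$.

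Let $\Delta$ be the preimage of $\Gamma'$ in the norm one group $B^1$. By strong approximation, the closure $\bar\Gamma$ of $\Gamma$ in $B^1(\A_f)$ is a product of Iwahori subgroups at $p\mid N$ and maximal compact subgroups elsewhere. The closure $\bar\Delta=\Delta\bar\Gamma$ is compact, and $\Delta=B^1\cap\bar\Delta$. In a product of groups $\SL_2(\Q_p)$, a compact subgroup containing a product of Iwahori subgroups is a product of parahoric subgroups. So if $\Delta\neq\Gamma$, then $\Delta$ contains the norm one group of an Eichler order of level $N/p$ for some $p\mid N$. This is impossible since the forms in $\mathcal F$ are new. Hence $\Delta=\Gamma$, and $\Gamma'$ normalizes $\Gamma$.

For each $p\nmid D$, the group $\Gamma'$ then preserves the fixed locus of $\bar\Gamma$ in the Bruhat--Tits tree, which is the vertex or edge defining $O_N\otimes\Z_p$. So $\Gamma'$ normalizes $O_N$ and acts on $X$ by Atkin--Lehner involutions. By Lemma \ref{moment}, and since $w$ acts by $-1$, only $w_1$ fixes all the $\omega_f$. Hence $\delta=1$.
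\end{proof}

\begin{lemma}\label{fibres}
If $M$ is sufficiently large, the graph of $w$ is the only irreducible curve in $(X\times X)_{\Qbar}$ on which $\Phi(x)+\Phi(x')$ is constant.
\end{lemma}

\begin{proof}
The map $\Phi+\Phi\circ w$ has zero differential, so it is a constant $b_0$. Suppose that $\Phi(x)+\Phi(x')=b$ on an irreducible curve. Since $\Phi$ is finite, the curve dominates both factors. So $b-\Phi(X)=\Phi(X)=b_0-\Phi(X)$, and translation by $b-b_0$ preserves $\Phi(X)$. The translations with this property form a finite Galois stable group $S$, as $\Phi(X)$ has geometric genus at least two. Proposition \ref{birational} for $J_e/S$ shows that $S=0$. Hence $\Phi(x')=\Phi(wx)$ on the curve, and $x'=wx$ because $\Phi$ is generically injective.
\end{proof}

We recall three facts about sections. The first is \cite[Theorem 3.11]{Stoll}. The second follows from \cite[Theorem 8.2]{Stoll}, and is stated in this form in \cite[Proposition 2.4]{Zhou}. The third is \cite[Lemma 2.1]{Zhou}.

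\begin{theorem}\label{stoll}
Let $k$ be a number field.
\begin{enumerate}
\item Let $A/k$ be an abelian variety and $Z\subseteq A(k)$ a finite set. An element of $\widehat{\Sel}(k,A)$ whose local points all lie in $Z$ comes from a point of $Z$.
\item A Selmer section of a curve of positive genus whose local points all lie in one finite subscheme is geometric.
\item If a Selmer section of a curve $Y$ takes values in $\pi_1(Y')$ for a connected finite \'etale covering $Y'\to Y$, then it is a Selmer section of $Y'$, with local points above the given ones.
\end{enumerate}
\end{theorem}

From now on $K$ is an imaginary quadratic field and $c\in G_\Q$ is a complex conjugation. For a variety $Y/\Q$, the element $c$ acts on each $Y(K\otimes\Q_q)$. We write $x\mapsto\bar x$ for the resulting action on families of local points. If $x$ comes from a Selmer section of $Y_K$, then so does $\bar x$: conjugate the section by a lift of $c$ to $\pi_1(Y)$.

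\begin{proposition}\label{dichotomy}
There is an absolute constant $M_1$ with the following property. Let $M>M_1$, and let $x$ be the local points of a Selmer section of $X$ over $K$. Then either all $x_v$ lie in one finite subscheme of $X$, or $\bar x=wx$.
\end{proposition}

\begin{proof}
The image of the section under $\Phi$ lies in $\widehat{\Sel}(K,J_e)$. Its corestriction to $\Q$ is trivial at infinity, and at a finite prime it is the Kummer class of $\Phi(x_v)+\Phi(\bar x_v)$. The local Kummer maps at finite primes are injective. So by \eqref{KLeq} there is $b\in J_e(\Q)$ with
\[
\Phi(x_v)+\Phi(\bar x_v)=b\quad\text{for every finite }v.
\]
By Lemma \ref{fibres} there is a finite subscheme $Z\subseteq X\times X$ such that each $(x_v,\bar x_v)$ lies on the graph of $w$ or in $Z$.

It remains to see that the same alternative holds at all places. The points $d_v=[\bar x_v-wx_v]\in J(K_v)$ come from an element of $\widehat{\Sel}(K,J)$, because $(\bar x,wx)$ comes from a Selmer section of $X\times X$. They all lie in one finite subscheme of $J$. Apply Theorem \ref{stoll}(1) over a number field $L\supseteq K$ splitting this subscheme. We get a single $d\in J(L)$ which equals $d_v$ at every finite place. If $d=0$, then $\bar x=wx$. If $d\ne0$, then $(x_v,\bar x_v)\in Z$ for every $v$.
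\end{proof}

\section{The Galois representations of Selmer sections}

\begin{definition}
An open subgroup $U\subseteq\hat O_N^*$ is \emph{admissible} if $-1\in U$, $\Nrd U=\hat\Z^*$, and $X_U$ has no elliptic points. The last condition means that every pair $(A,\alpha U)$ over $\C$ has automorphism group $\{\pm1\}$.
\end{definition}

Adding $-1$ to $U$ does not change $X_U$, so the first condition is only a normalization.

We use the representations over fields of moduli of \cite{RdVP}. Let $k$ be a field of characteristic zero, let $U\ni-1$ be any level, and let $y\in X_U(k)$ be represented over $\bar k$ by a pair $(A,\alpha U)$ with automorphism group $\{\pm1\}$. For $\sigma\in G_k$ there is an isomorphism of pairs $f_\sigma\colon A^\sigma\to A$, unique up to sign. We put
\[
\rho_y(\sigma)=\alpha^{-1}\circ f_\sigma\circ\sigma\circ\alpha\in U/\pm1 .
\]

\begin{lemma}\label{local}
We have $\Nrd\rho_y=\chi$. If $k$ is a finite extension of $\Q_q$ with residue field of order $Q$, then moreover the following hold.
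\begin{enumerate}
\item On an open subgroup of $G_k$, $\rho_y$ is given up to sign by the Tate module of a QM-surface with good reduction.
\item Let $\sigma\in G_k$ be a Frobenius element and let $(g_p)\in U$ lift $\rho_y(\sigma)$. There is an integer $a$ with $a^2\le4Q$ such that $\Trd g_p=a$ for all $p\neq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a suitable positive involution of $O$, a QM-surface has a unique compatible principal polarization. It also has potentially good reduction. See \cite{Jordan} for both facts; the second gives (1). The isomorphism $f_\sigma$ respects the polarizations, and an element of $\Aut_{\hat O}\Lambda$ multiplies the Weil pairing by its reduced norm. So $\Nrd\rho_y=\chi$.

For (2), let $\bar A$ be the reduction of $A$ over $\overline{\F}_q$. On $T_pA$, $p\ne q$, the map $f_\sigma\circ\sigma$ is induced by an endomorphism of $\bar A$, namely the relative Frobenius followed by the reduction of $f_\sigma$. For the appropriate sign of $f_\sigma$, its characteristic polynomial is $(t^2-(\Trd g_p)t+Q)^2$. This polynomial has integer coefficients and is independent of $p$. By (1), a power of the endomorphism is the Frobenius of a model of $\bar A$ over a finite field, and Weil's theorem gives the bound.
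\end{proof}

Put
\[
M_0=\max\Bigl(M_1,\ 427\prod_{p\le23}p\Bigr).
\]
Until Theorem \ref{main} we assume that $M>M_0$ and that $U$ is admissible, and we fix a Selmer section $s$ of $X_U$ over $K$ which is \emph{not geometric}. Let $x$ be its local points and $x^0$ their image in $X_0^D(N)$. By Theorem \ref{stoll}(2) and Proposition \ref{dichotomy},
\begin{equation}\label{sym}
\bar x^0=wx^0 .
\end{equation}

As there are no elliptic points, the curves of deeper level form a pro-\'etale $U/\pm1$-torsor over $X_U$. Its fibre at $y$ is described by $\rho_y$. Composing its monodromy with $s$, we obtain
\[
\rho\colon G_K\to U/\pm1,
\]
whose restriction to each $G_{K_v}$ is conjugate to $\rho_{x_v}$. In particular $\Nrd\rho=\chi$.

Let $\rho_p\colon G_K\to O_p^*/\pm1$ be the component at a prime $p$. It is unramified almost everywhere. Indeed, inertia groups at $v\nmid p$ have finite image by Lemma \ref{local}(1), and $1+p^2O_p$ is torsion free, so their action is detected modulo $p^2$. For $\ell\nmid M$ let $P_\ell\colon G_K\to\PGL_2(\Z_\ell)$ be the projectivization of $\rho_\ell$.

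For a finite place $v$ of any finite extension of $K$, let $Nv$ be its norm, $\sigma_v$ a Frobenius element, and $a_v$ the integer of Lemma \ref{local}(2), which is defined up to sign.

Our first aim is to show that $P_\ell$ has large image.

\begin{lemma}\label{noline}
For $\ell\nmid M$, the group $P_\ell(G_K)$ has no fixed point in $\PP^1(\Q_\ell)$.
\end{lemma}

\begin{proof}
Otherwise $\rho$ takes values in $U'/\pm1$, where $U'=U\cap\hat O_{N\ell}^*$ for a suitable Eichler order $O_{N\ell}\subseteq O_N$. By Theorem \ref{stoll}(3), $s$ lifts to a Selmer section of a component of $X_{U'}$ over $K$. Its image is a Selmer section of $X_0^D(N\ell)$, whose local points $z$ satisfy $j(z)=x^0$ for the forgetful map $j\colon X_0^D(N\ell)\to X_0^D(N)$.

The $z_v$ do not lie in a finite subscheme, since $s$ is not geometric. So Proposition \ref{dichotomy} at level $M\ell$ gives $\bar z=w_Mw_\ell z$. Applying $j$ and using \eqref{sym}, we get $j(z_v)=j(w_\ell z_v)$ for all $v$. The morphisms $j$ and $jw_\ell$ are different, because a non-CM surface has no $O$-endomorphism of degree $\ell^2$. So the $z_v$ lie in a finite subscheme after all, a contradiction.
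\end{proof}

\begin{lemma}\label{hecke}
Let $\ell\nmid M$ and $[K':K]\le2$, and assume that $P_\ell(G_{K'})$ lies in a torus. Then $K'$ has an imaginary quadratic subfield $E$ with the following property: for almost all primes $v$ of $K'$ of degree one over $\Q$, the polynomial $t^2-a_vt+Nv$ has a root $\pi_v\in E$ which generates the ideal $N_{K'/E}(v)$.
\end{lemma}

\begin{proof}
Over $\Qbar_\ell$ we have $\Ad P_\ell|_{G_{K'}}=\theta\oplus1\oplus\theta^{-1}$ for a character $\theta$. By Lemma \ref{local}(1), $\theta$ is Hodge--Tate, of weight $\pm1$ at every embedding of $K'$. So $\eta=\theta\chi$ comes from an algebraic Hecke character \cite[Chapter III]{Serre}, with infinity type $\sum n_\tau\tau$ where $n_\tau\in\{0,2\}$. For almost all $v$ we have $\eta(v)=\pi_v^2$, with $\pi_v$ a root of $t^2-a_vt+Nv$. As $|\pi_v|^2=Nv$, it follows that $n_\tau+n_{\bar\tau}=2$.

The infinity type of an algebraic Hecke character is induced from the maximal CM subfield. Since $K\subseteq K'$ and $[K':\Q]\le4$, this subfield is $K$ or a biquadratic field. Every CM type of a biquadratic field is induced from an imaginary quadratic subfield. So the infinity type of $\eta$ is $N_{K'/E}^2$, for an imaginary quadratic $E\subseteq K'$ suitably embedded in $\Qbar$.

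A power of $v$ is trivial in the ray class group modulo the conductor of $\eta$. Hence $\pi_v$ and $N_{K'/E}(v)$ generate the same ideal in the ring of all algebraic integers. If $v$ has degree one and is unramified over $\Q$, then $N_{K'/E}(v)$ is a prime of $E$ different from its conjugate. So an automorphism of $\Qbar$ fixing $\pi_v$ is trivial on $E$. Since $[\Q(\pi_v):\Q]\le2$, we get $\Q(\pi_v)=E$.
\end{proof}

The class number argument in the next proof is of the kind used by Momose \cite{Momose} for isogeny characters.

\begin{proposition}\label{open}
For every $\ell\nmid M$, the group $P_\ell(G_K)$ is open in $\PGL_2(\Q_\ell)$.
\end{proposition}

\begin{proof}
A Zariski dense compact subgroup of $\PGL_2(\Q_\ell)$ is open, since its Lie algebra is a nonzero ideal. So suppose that the Zariski closure $H$ of $P_\ell(G_K)$ is a proper subgroup. It is infinite, since $\Ad P_\ell$ has nonzero Hodge--Tate weights. If its unipotent radical were nontrivial, the unique fixed point of the radical would contradict Lemma \ref{noline}. So $H$ is a torus or the normalizer of a torus.

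Suppose first that $H$ is the normalizer of a torus. Let $K'/K$ be the quadratic extension cut out by $H/H^0$, and let $E$ be as in Lemma \ref{hecke}, so that $[K':E]=2$. Almost all degree one primes of $E$ which split in $K'$ are principal. Hence $K'$ contains the Hilbert class field of $E$. So $E$ has class number at most two, and its discriminant $d_E$ satisfies $|d_E|\le427$ \cite{Stark}.

Let $p\mid M$. The elements of $H\smallsetminus H^0$ have trace zero, so $a_v=0$ for almost all primes $v$ of $K$ which are inert in $K'$. By Chebotarev's theorem, $\Trd\rho_p$ vanishes on $G_K\smallsetminus G_{K'}$. The quotient of $O_N\otimes\Z_p$ by its radical is $\F_{p^2}$ or $\F_p\times\F_p$, and its elements of trace zero form a line over $\F_p$. Every element of $G_{K'}$ is a quotient of two elements of $G_K\smallsetminus G_{K'}$, so its image in this algebra lies in $\F_p$. Therefore
\begin{equation}\label{cong}
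(\pi_v-\bar\pi_v)^2=a_v^2-4Nv\equiv0\pmod p
\end{equation}
for almost all degree one primes $v$ of $K'$.

Assume that $p\nmid d_E$, and let $\beta\in O_E$ be prime to $p$. There are infinitely many degree one primes $v=(\beta')$ of $K'$ with $\beta'\equiv\beta\pmod p$. For almost all of them $\pi_v$ is $N_{K'/E}(\beta')$ times a unit of $E$, so $\pi_v^{12}\equiv\beta^{24}\pmod p$. Since $O_E/p$ is reduced, \eqref{cong} gives $(\beta/\bar\beta)^{24}=1$ in $O_E/p$. The elements $\beta/\bar\beta$ form a cyclic group of order $p\pm1$, so $p\le23$. Thus $M$ divides $d_E\prod_{p\le23}p$, which contradicts $M>M_0$.

Suppose now that $H$ is a torus. Lemma \ref{hecke} applies with $K'=E=K$. Choose a prime $\ell'\nmid M$ which splits in $K$. Then $a_v^2-4Nv$ is a nonzero square in $\Q_{\ell'}$ for a set of $v$ of density one. So $\Trd^2-4\Nrd$ takes only square values on $\rho_{\ell'}(G_K)$, and $P_{\ell'}(G_K)$ is not open. By what we have proved, its Zariski closure is a torus. This torus contains an element $P_{\ell'}(\sigma_v)\ne1$ whose fixed points are rational over $\Q_{\ell'}$. The whole torus fixes these points, contradicting Lemma \ref{noline}.
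\end{proof}

Next we descend to $\Q$. Fix a prime $\ell\ge5$, $\ell\nmid M$, such that $-M$ is not a square modulo $\ell$. Write $P=P_\ell$ and $P^c(\sigma)=P(c\sigma c^{-1})$.

Let $\Omega\subseteq\PGL_2(\Z_\ell)$ be the set of classes of matrices $h\equiv1\pmod\ell$ such that $(\tr h)^2-4\det h$ is nonzero and has odd valuation. This set is open, and stable under squaring and under conjugation by $\PGL_2(\Z_\ell)$. It contains $1+\ell^n\left(\begin{smallmatrix}0&1\\\ell&0\end{smallmatrix}\right)$ for all $n\ge1$, so it meets $P(G_K)$.

\begin{lemma}\label{localw}
Let $q\nmid\ell M$ be a prime unramified in $K$, let $\sigma\in G_\Q$ be a Frobenius element at $q$, and let $v$ be the corresponding place of $K$.
\begin{enumerate}
\item If $q$ splits and $P(\sigma)\in\Omega$, then $P^c(\sigma)$ is conjugate to $P(\sigma)$.
\item If $q$ is inert and $P(\sigma^2)\in\Omega$, then $P(\sigma^2)$ is the class of $u^2$ for some $u\in\GL_2(\Q_\ell)$ with $\det u=Mq$.
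\end{enumerate}
\end{lemma}

\begin{proof}
Represent $x_v$ by $(A,\alpha U)$ over $\Qbar_q$, with $\alpha$ chosen so that $\rho|_{G_{K_v}}=\rho_{x_v}$. Let $(A,C)$ represent $x_v^0$. In both cases $P(\sigma^4)\in\Omega$. If $A$ has CM by $E$, then $\rho_\ell(\sigma^4)$ commutes with $E$, so it lies in $E\otimes\Q_\ell$, and $\ell$ must ramify in $E$. Hence $E\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$. So every QM-surface isogenous to $A$ has only the automorphisms $\pm1$.

(1) The restriction of $P^c$ to $G_{K_v}$ is given by the point $\bar x_v$. By \eqref{sym}, its surface is $A'=A/(A[\mathfrak d]+C)$. The isomorphism $f_\sigma$ induces an isomorphism $A'^\sigma\to A'$, and this is the only one up to sign. So the isogeny $A\to A'$ intertwines the two actions of $\sigma$ up to sign.

(2) Now $\bar x_v^0$ is represented by $(A^\sigma,C^\sigma)$. By \eqref{sym} there is an $O$-isogeny $\mu\colon A^\sigma\to A$ with kernel $A^\sigma[\mathfrak d]+C^\sigma$ which maps $A^\sigma[N]$ onto $C$. The composite $\mu\circ\mu^\sigma$ has kernel $A^{\sigma^2}[M]$, so it equals $\pm Mf_{\sigma^2}$. Let $u$ be the $\ell$-component of $\alpha^{-1}\circ\mu\circ\sigma\circ\alpha$. Then $u^2=\pm M\rho_\ell(\sigma^2)$. The pullback of the principal polarization under $\mu$ is a positive multiple of the principal polarization. The multiple is $M$, since $\deg\mu=M^2$. Hence $\det u=M\chi(\sigma)=Mq$.
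\end{proof}

\begin{proposition}\label{extend}
The homomorphism $P$ extends to $\tilde P\colon G_\Q\to\PGL_2(\Q_\ell)$ with $\tilde P(c)\ne1$.
\end{proposition}

\begin{proof}
By Lemma \ref{localw}(1) and Chebotarev's theorem, $\tr\Ad P=\tr\Ad P^c$ on the nonempty open subset $P^{-1}(\Omega)$ of $G_K$. If the image of $(P,P^c)$ were Zariski dense in the connected group $\PGL_2\times\PGL_2$, the image of this subset would be dense too, which is absurd. Both projections are dense by Proposition \ref{open}. By Goursat's lemma the Zariski closure is the graph of an automorphism of $\PGL_2$. So $P^c=\gamma P\gamma^{-1}$ for some $\gamma\in\PGL_2(\Q_\ell)$. The element $\gamma^2$ centralizes $P(G_K)$, so $\gamma^2=1$. Setting $\tilde P(c)=\gamma$ defines the extension.

Suppose that $\gamma=1$. Then $\tilde P$ maps $G_\Q\smallsetminus G_K$ onto $P(G_K)$, and on this coset $\det\tilde P=-\chi$ modulo squares. By Chebotarev's theorem there is an inert prime $q\nmid\ell M$ with a Frobenius element $\sigma$ such that $h=\tilde P(\sigma)\in\Omega$. With $u$ as in Lemma \ref{localw}(2), we have $h^2=u^2$ in $\PGL_2(\Q_\ell)$.

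Since $h^2\in\Omega$, its centralizer is $F^*/\Q_\ell^*$ for a ramified quadratic extension $F/\Q_\ell$. So $uh^{-1}$ is an element of $F^*/\Q_\ell^*$ of order at most two. Its determinant is therefore a square or has odd valuation. But modulo squares this determinant is $Mq/(-q)=-M$, which is a nonsquare unit. This is a contradiction.
\end{proof}

We need the following case of the Fontaine--Mazur conjecture. It was completed by Pan, after work of Skinner--Wiles, Khare--Wintenberger, Kisin, Emerton, Hu--Tan and others.

\begin{theorem}[{\cite[Theorem 1.0.4]{Pan}}]\label{FM}
Let $\ell\ge5$, and let $r\colon G_\Q\to\GL_2(\Qbar_\ell)$ be continuous, irreducible, odd and unramified almost everywhere. If $r$ is potentially semistable at $\ell$ with distinct Hodge--Tate weights, then up to a Tate twist it is attached to a cuspidal newform.
\end{theorem}

\begin{lemma}\label{modular}
There is a newform $f$ of weight two without CM, possibly with nebentypus, such that $\tilde P$ is the projectivization of a two-dimensional factor $r$ of $V_\ell A_f\otimes\Qbar_\ell$. Here $A_f/\Q$ is the abelian variety attached to $f$.
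\end{lemma}

\begin{proof}
By Tate's theorem that $H^2(G_\Q,\Q/\Z)=0$, the homomorphism $\tilde P$ lifts to a continuous $r\colon G_\Q\to\GL_2(\Qbar_\ell)$; see \cite[\S2.1]{Patrikis}. By the Kronecker--Weber theorem, an $\ell$-adic character of $G_\Q$ is the product of a character of finite order and a character of the cyclotomic $\Z_\ell$-extension. The latter has a square root. So after twisting we may assume that $\chi^{-1}\det r$ has finite order.

At a prime where $\tilde P$ and $\det r$ are unramified, inertia acts through $\pm1$, and this is detected by the residual representation. So $r$ is unramified almost everywhere. It is irreducible by Proposition \ref{open}, and odd because $r(c)$ is not scalar. By Lemma \ref{local}(1), on an open subgroup of $G_{\Q_\ell}$ it has the form $W\otimes\kappa$, where $W$ is crystalline with the Hodge--Tate weights of an elliptic curve and $\det W=\chi$. Taking determinants shows that the character $\kappa$ has finite order. So Theorem \ref{FM} applies, and the Hodge--Tate weights show that the newform has weight two. It has no CM since $P$ has open image.
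\end{proof}

\begin{proposition}\label{point}
There is a non-CM point $y\in X_U(K)$ with $\rho_y=\rho$, whose abelian surface is geometrically isogenous to its complex conjugate.
\end{proposition}

\begin{proof}
Take a finite Galois extension $L/\Q$ containing $K$ such that $\rho|_{G_L}$ lifts to $\tilde\rho\colon G_L\to U\cap(1+4\hat O)$. Such a lift is unique. The representations $r|_{G_L}$ and $\tilde\rho_\ell$ differ by a character, which has finite order by comparison of determinants. Enlarging $L$, we may assume that they are isomorphic.

First we construct a surface over $L$. Let $F$ be the coefficient field of $f$ and $n=[F:\Q]=\dim A_f$. For almost all places $v$ of $L$, the trace $\Trd\tilde\rho_p(\sigma_v)$ is an integer independent of the prime $p$ not below $v$. The $F$-linear trace of $\sigma_v$ on $A_f$ is an element of $F$, and it equals this integer, as we see by taking $p=\ell$. Hence for every $p$ the $G_L$-modules $V_p(A_f^2)$ and $(\Lambda_p\otimes\Q_p)^n$ have the same character.

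Since $f$ has no CM, its two-dimensional representations are absolutely irreducible on every open subgroup \cite[\S4]{RibetN}. The same then holds for each $\tilde\rho_p$. So $\Lambda_p\otimes\Q_p$ is semisimple with commutant $B\otimes\Q_p$. Faltings's theorems \cite{Faltings} give
\[
\End_L^0(A_f^2)\otimes\Q_p\simeq M_n(B\otimes\Q_p)\quad\text{for every }p.
\]
A central simple algebra over $\Q$ is determined by its completions at the finite primes, so $\End_L^0(A_f^2)\simeq M_n(B)$. Thus $A_f^2$ is isogenous over $L$ to $A^n$, where $A$ is an abelian surface with $\End^0_LA=B$. There are $G_L$-isomorphisms $\beta_p\colon\Lambda_p\otimes\Q_p\to V_pA$, and by the Skolem--Noether theorem we may take them to be $B$-linear.

For almost all $p$ we have $\End_LA\otimes\Z_p=O_p$, and $A[p]$ is a semisimple $G_L$-module with commutant $O/p$ \cite[\S5]{Zarhin}. For such $p\nmid D$, the module $A[p]$ is simple under the joint action of $O$ and $G_L$. So $\beta_p(\Lambda_p)$ is a multiple of $T_pA$, and we rescale $\beta_p$ to make them equal. Replacing $A$ by an isogenous surface takes care of the remaining primes. We obtain a QM-surface $A/L$ and a $G_L$-equivariant $\hat O$-isomorphism $\beta\colon\Lambda\to\hat TA$. The surface has no CM, by the irreducibility above. It is geometrically isogenous to its conjugates, because $A_f$ is defined over $\Q$.

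Next we show that $y=(A,\beta U)$ is rational over $K$. For $\sigma\in G_K$ choose a lift $g_\sigma\in U$ of $\rho(\sigma)$. By the uniqueness of $\tilde\rho$ we have $\tilde\rho(\sigma^{-1}\tau\sigma)=g_\sigma^{-1}\tilde\rho(\tau)g_\sigma$ for $\tau\in G_L$. So the $\hat O$-isomorphism
\[
\beta\circ g_\sigma\circ\beta^{-1}\circ\sigma^{-1}\colon\hat T(A^\sigma)\to\hat TA
\]
is $G_L$-equivariant. By \cite{Faltings} it lies in $\Hom_O(A^\sigma,A)\otimes\hat\Z$. Since $A$ has no CM, $\Hom_O(A^\sigma,A)$ is generated by one element $f_\sigma$, and the map above is $u_\sigma f_\sigma$ with $u_\sigma\in\hat\Z$. As the map is bijective, $u_\sigma$ is a unit and $f_\sigma$ is an isomorphism. So $A$ defines a $K$-point $y_1$ of the curve of level $\hat O^*$, and $\rho=u\rho_{y_1}$ for a character $u\colon\operatorname{Gal}(L/K)\to\hat\Z^*/\pm1$. Taking reduced norms gives $u_\sigma^2=1$.

Finally we check that $u$ is trivial. By absolute irreducibility, $\Trd\rho_\ell$ does not vanish identically on any coset $\sigma G_L$. So the coset contains Frobenius elements $\sigma_v$ with $a_v\neq0$ for infinitely many places $v$ of $K$. Lemma \ref{local}(2), applied to both $x_v$ and $y_1$, shows that the components of $u_\sigma$ at the primes not below $v$ all have the same sign. Using two such places of different residue characteristics, we get $u_\sigma=\pm1$. Therefore $\beta^{-1}f_\sigma\sigma\beta=\pm g_\sigma\in U$ for all $\sigma\in G_K$. This says that $y\in X_U(K)$ and $\rho_y=\rho$.
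\end{proof}

We now drop the assumptions on $K$ and $s$, and deduce the main theorem.

\begin{theorem}\label{main}
Let $D>1$, let $DN>M_0$ be squarefree, and let $U\subseteq\hat O_N^*$ be admissible. Let $K$ be any quadratic field.
\begin{enumerate}
\item $X_U(K)=\varnothing$ if and only if $X_U(\A_K)^{\fcov}=\varnothing$.
\item Every Selmer section of $X_U$ over $K$ is geometric, unless $X_U(K)$ contains a non-CM point whose abelian surface is geometrically isogenous to its complex conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K$ is real, then $X_U(\A_K)$ is empty by \cite{Shimura}, and there is nothing to prove. Let $K$ be imaginary. If some Selmer section is not geometric, Proposition \ref{point} gives a point as in (2). This proves (2).

For (1), a rational point lies in $X_U(\A_K)^{\fcov}$. Conversely, if this set is nonempty, there is a Selmer section. If the section is geometric, then $X_U(K)\neq\varnothing$. If it is not, then $X_U(K)\ne\varnothing$ by (2).
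\end{proof}

\section{Consequences}

The curve $X^D$ has no elliptic points if and only if $D$ has a prime factor congruent to $1$ modulo $4$ and a prime factor congruent to $1$ modulo $3$. This holds for a set of discriminants of density one. For an arbitrary $D>1$, Theorem \ref{main} applies to $X_0^D(N)$ for every large prime $N\equiv1\pmod{12}$. The \'etale Brauer--Manin set is contained in $X_U(\A_K)^{\fcov}$, so on all these curves the \'etale Brauer--Manin obstruction explains every failure of the Hasse principle over a quadratic field.

The $p$-adic section conjecture, whose proof is given in the recent preprint \cite{OpenAI}, says that every section of a smooth projective curve of genus at least two over a finite extension of $\Q_p$ comes from a point. We have not used it above. It allows us to drop the word ``Selmer''.

\begin{corollary}
Assume the $p$-adic section conjecture. Let $X_U$ be as in Theorem \ref{main}, and let $K$ be an imaginary quadratic field. Then $\pi_1(X_{U,K})\to G_K$ has a section if and only if $X_U(K)\ne\varnothing$. If all points of $X_U(K)$ are CM points, then Grothendieck's section conjecture holds for $X_U$ over $K$.
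\end{corollary}

\begin{proof}
The curve has genus at least two and $K$ has no real place, so every section is Selmer. Both assertions follow from Theorem \ref{main} and the injectivity of the map from points to classes of sections (see \cite[\S2.3]{Zhou}).
\end{proof}

Coleman's conjecture (see \cite{BFGR}) predicts that only finitely many quaternion algebras are endomorphism algebras of abelian surfaces over number fields of bounded degree. Under this conjecture the exception in Theorem \ref{main}(2) occurs for only finitely many $D$.

\end{document}
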